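\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\kk{\mathbf{k}}
\newcommand\Ohat{\widehat{\mathcal{O}}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fj{\mathfrak{j}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fr{\mathfrak{r}}
\newcommand\Ybar{\overline{Y}}
\newcommand\dbar{\bar{\partial}}
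\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Img{Im}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\res{res}

\title[Mixed Hodge structures from two automorphisms]{Mixed Hodge structures on
deformation rings from two ideals and two automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lefèvre proved that the formal local ring of the representation variety of
$\pi_1(X,x)$ at $\rho$ carries a functorial mixed Hodge structure when $X$ is
compact Kähler and $\rho$ comes from a polarized variation of Hodge structure,
and when $X$ is smooth quasi-projective and $\rho$ has finite image. We give a
short proof, including the statements on the field of definition and on the part
of weight zero. The weight filtration is written down from two ideals, and the
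Hodge filtration and its conjugate are read off from the eigenvalues of two
automorphisms of the ring. The proof uses no $L_\infty$ algebras, bar
constructions, mixed Hodge complexes or mixed Hodge modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Deligne's mixed Hodge structure on the cohomology of a complex variety
\cite{DeligneII} has several non-abelian counterparts. Those of Morgan
\cite{Morgan} and Hain \cite{Hain} concern rational homotopy. The one studied
here concerns the formal deformations of a representation of the fundamental
group.

Fix a field $\kk$, equal to $\CC$ or contained in $\RR$, and a linear algebraic
group $G$ over $\kk$. Let $(X,x)$ be a pointed connected complex manifold whose
fundamental group $\Gamma$ is finitely generated. A representation
$\rho:\Gamma\to G(\kk)$ is a point of the affine scheme $\Hom(\Gamma,G)$, and we
write $\Ohat_\rho$ for the completed local ring at this point. For variations of
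Hodge structure on compact Kähler manifolds, Goldman and Millson
\cite{GoldmanMillson} found quadratic equations for this ring, and Eyssidieux
and Simpson \cite{EyssidieuxSimpson} endowed it with a complex mixed Hodge
structure. For finite monodromy on quasi-projective manifolds, Kapovich and
Millson \cite{KapovichMillson} found weighted homogeneous equations. Our purpose
is to give a simpler proof of the following result, which covers both settings.

\begin{theorem*}[Lefèvre \cite{Lefevre}]
Suppose that
\begin{enumerate}
\item $X$ is compact Kähler and $\rho$ underlies a polarized variation of Hodge
structure over $\kk$, or
\item $X$ is a smooth quasi-projective variety and $\rho(\Gamma)$ is finite.
\end{enumerate}
Then the algebra $\Ohat_\rho$ carries a mixed Hodge structure over $\kk$,
functorial in $(X,x,\rho)$. Its weights are non-positive, and
$\Gr^W_0\Ohat_\rho$ is the completed local ring at $\rho$ of the conjugation
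orbit of $\rho$.
\end{theorem*}

In case (1) there is a variation $V$ with $G\subset GL(V_x)$. When $G$ is a
proper subgroup it is understood that the adjoint local system $\Ad\rho$ is a
subvariation of $\End(V)$, as the construction of \cite[\S~10]{Lefevre} also
requires. We use only that $\Ad\rho$ is a polarized variation of weight zero
whose bracket is a morphism of variations.

Functoriality will be proved with $G$ varying as well. A \emph{morphism} is a
pointed map $\phi:X_1\to X_2$ together with a homomorphism $\psi:G_2\to G_1$ of
algebraic groups such that $\rho_1=\psi\circ\rho_2\circ\phi_*$. In case (1),
$\phi$ is holomorphic and $\phi^*\Ad\rho_2\to\Ad\rho_1$ is a morphism of
variations. In case (2), $\phi$ is algebraic. The assertion is that
$\Ohat_{\rho_1}\to\Ohat_{\rho_2}$ is a morphism of mixed Hodge structures.

The proof in \cite{Lefevre} builds a mixed Hodge diagram of Lie algebras with
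the functors of Navarro Aznar \cite{Navarro}, puts a filtered $L_\infty$
structure on the cone of its augmentation, and shows that the bar construction
is again a mixed Hodge diagram. The theorem was later extended to admissible
variations, by Lefèvre \cite{LefevreII} for unipotent local monodromy and by
Bakker, Brunebarbe and Tsimerman \cite{BBT} over arbitrary varieties. The latter
authors avoid $L_\infty$ algebras, but rely on mixed Hodge modules. We do not
treat these extensions.

Here the filtrations are defined on the ring itself. Let $\fj$ be the ideal of
the orbit. In case (2) let $\fr\subset\fj$ be the ideal of the representations
without monodromy at infinity on a finite cover trivializing $\rho$; in case (1)
let $\fr=0$. We set
\begin{equation}
\label{eq:W}
W_{-w}:=\sum_{a+2b\geq w}\fj^a\,\fr^b \qquad (a,b\geq 0).
\end{equation}
This filtration is visibly defined over $\kk$, so the rest of the work can be
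done over $\CC$. Every deformation of $\rho$ has an essentially unique
connection form that is closed for the $(1,0)$-part of the differential and has
logarithmic poles at infinity. Multiplying its component of type $(p,q)$ by
$2^p$ preserves flatness, and thus defines an automorphism $u$ of the
complexified ring. The conjugate procedure defines an automorphism $v$. The
eigenvalues of $u$ and $v$ give two decreasing filtrations. To see that they are
opposed on $\Gr^W$, it suffices to compute $u$ and $v$ on the tangent space and
on generators of $\fr$. For generators we take the residues of the connection
form, which are eigenvectors. In particular we never need equations for
$\Ohat_\rho$, nor a weight filtration on a complex.

Sections~\ref{section:gauge} and~\ref{section:MHS} contain the deformation
theory and the linear algebra. They are applied to the two cases in
sections~\ref{section:compact} and~\ref{section:non-compact}, and
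section~\ref{section:description} identifies the part of weight zero. The
substantial results that we quote are the $\partial\dbar$-lemma on compact
Kähler manifolds with coefficients in a variation, the logarithmic de Rham
theorem, resolution of singularities and the Riemann existence theorem.

Several ingredients come from earlier work. Lemma~\ref{lemma:gauge} is a special
case of the theory of \cite{GoldmanMillson}. In the compact case, the
$\fj$-adic weight filtration and the use of two conjugate gauges are due to
Eyssidieux and Simpson, and section~\ref{section:compact} is a shortened form of
their argument. Cao, Deng, Hacon and P\u{a}un \cite[Theorems~C and~D]{CDHP}
showed that $\partial$-closed logarithmic forms control the deformations of
unitary local systems extending to a compactification, and used them to describe
the analytic germ of the representation variety. Lemma~\ref{lemma:log} is the
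part of their result that we need. Its main step is also a case of
\cite[Corollary~0.3]{LRW}, which builds on \cite{Noguchi}; we include a direct
proof. Filtrations like~\eqref{eq:W} are familiar for group algebras of
fundamental groups, and Litt \cite[\S~5.1]{Litt} uses one on $\ell$-adic
deformation rings of curves. The automorphisms $u,v$ imitate Frobenius, as used
on deformation rings by Pridham \cite{Pridham}, and the link between scaling and
the Hodge filtration is Simpson's \cite{SimpsonHodge}. What we add is the
criterion of Proposition~\ref{proposition:criterion} and its verification by
residues, which lead from these ingredients directly to the theorem.

\section{Deformations in a fixed gauge}
\label{section:gauge}

We extend scalars to $\CC$. Let $(R,\fm)$ be the completed local ring of
$\Hom(\Gamma,G_\CC)$ at $\rho$, let $\fg$ be the Lie algebra of $G(\CC)$, and
let $\fh\subset\fg$ be the subalgebra fixed by $\Gamma$. We use matrix notation
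in $G$. The letter $A$ denotes a local Artin $\CC$-algebra with residue field
$\CC$, and
\[
G^0(A):=\Ker\big(G(A)\to G(\CC)\big)=\exp(\fg\otimes\fm_A).
\]
A \emph{deformation} over $A$ is a representation $\sigma:\Gamma\to G(A)$
reducing to $\rho$. It is the same thing as a local morphism $R\to A$, which we
also call $\sigma$. By Krull's intersection theorem, an ideal of $R$ is
determined by the deformations that kill it.

The orbit of $\rho$ is a smooth locally closed subscheme defined over $\kk$, and
the map from $G$ to the orbit is smooth. So if $\fj\subset R$ is its ideal, then
$R/\fj$ is a power series ring, and the deformations that kill $\fj$ are the
$g\rho g^{-1}$ with $g\in G^0(A)$.

Let $(\widetilde X,\tilde x)$ be the universal cover. We write
$\mathscr{E}^\bullet$ for smooth complex forms and consider the DG Lie algebra
\[
L:=\mathscr{E}^\bullet(X,\Ad\rho)
=\big(\mathscr{E}^\bullet(\widetilde X)\otimes\fg\big)^\Gamma,
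\qquad H^0(L)=\fh .
\]

\begin{definition}
A \emph{developing map} of $\sigma$ is a smooth map $f:\widetilde X\to G^0(A)$
such that
\begin{equation}
\label{eq:developing}
f(\gamma z)=\sigma(\gamma)\,f(z)\,\rho(\gamma)^{-1}
\qquad(\gamma\in\Gamma,\ z\in\widetilde X).
\end{equation}
Its \emph{connection form} is $\alpha:=f^{-1}df\in L^1\otimes\fm_A$.
\end{definition}

The form $\alpha$ is \emph{flat}: $d\alpha+\frac12[\alpha,\alpha]=0$.
Conversely, given a flat $\alpha\in L^1\otimes\fm_A$ and $g\in G^0(A)$, there is
a unique $f$ with $f^{-1}df=\alpha$ and $f(\tilde x)=g$. The map
$z\mapsto f(\gamma z)\rho(\gamma)$ solves the same differential equation, so it
is a constant left multiple of $f$. Hence~\eqref{eq:developing} defines a
deformation, which we denote by $\rho_{g,\alpha}$. For example
$\rho_{g,0}=g\rho g^{-1}$.

\begin{definition}
A \emph{slice} is a DG Lie subalgebra $K\subset L$ such that $K^0=\fh$ and
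$H^0(L/K)=H^1(L/K)=0$. The two vanishing conditions say:
\begin{itemize}
\item[(S0)] if $\lambda\in L^0$ and $d\lambda\in K^1$, then $\lambda\in\fh$;
\item[(S1)] if $\eta\in L^1$ and $d\eta\in K^2$, then $\eta\in K^1+dL^0$.
\end{itemize}
An \emph{automorphism of the slice} consists of an automorphism of the DG Lie
algebra $K$ and an automorphism of the Lie algebra $\fg$ that agree on $\fh$. We
denote both by one letter.
\end{definition}

\begin{lemma}
\label{lemma:gauge}
Let $K$ be a slice. Every deformation over $A$ is of the form $\rho_{g,\alpha}$
with $\alpha\in K^1\otimes\fm_A$ flat. Two such pairs $(g,\alpha)$ give the same
deformation if and only if they are related by
\begin{equation}
\label{eq:ambiguity}
(g,\alpha)\longmapsto(gh,\ h^{-1}\alpha h),\qquad h\in\exp(\fh\otimes\fm_A).
\end{equation}
\end{lemma}

\begin{proof}
The substitution~\eqref{eq:ambiguity} replaces $f$ by $fh$, which develops the
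same deformation. For the other assertions we use induction on the length of
$A$, the case $A=\CC$ being trivial. Choose a non-zero ideal $I\subset\fm_A$
with $\fm_AI=0$. If $f$ is a developing map of $\sigma$ with form $\alpha$, then
the developing maps of $\sigma$ congruent to $f$ modulo $I$ are the $fe^\lambda$
with $\lambda\in L^0\otimes I$, and $fe^\lambda$ has form $\alpha+d\lambda$.

By induction, $\sigma\bmod I$ has a developing map with form in $K$. Its lifts
to developing maps of $\sigma$ are the sections of a bundle of affine spaces
over $X$, modelled on $\Ad\rho\otimes I$. A partition of unity gives such a lift
$f$. Write its form as $\alpha_0+\eta$, with $\alpha_0\in K^1\otimes\fm_A$ and
$\eta\in L^1\otimes I$. Flatness gives
\[
d\eta=-d\alpha_0-\tfrac12[\alpha_0,\alpha_0]
\in(L^2\otimes I)\cap(K^2\otimes\fm_A)=K^2\otimes I .
\]
By (S1) there is $\lambda\in L^0\otimes I$ with $\eta+d\lambda\in K^1\otimes I$.
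Then $fe^\lambda$ has its form in $K$.

Let $f_1,f_2$ be two developing maps of $\sigma$ with forms in $K$. By induction
we can multiply $f_1$ on the right by an element of $\exp(\fh\otimes\fm_A)$ so
that they agree modulo $I$. Then $f_2=f_1e^\lambda$ with
$d\lambda\in K^1\otimes I$, and $\lambda\in\fh\otimes I$ by (S0).
\end{proof}

Let $T:=(\fm/\fm^2)^*$ be the tangent space. For an ideal
$\mathfrak{a}\subset\fm$, let $T_{\mathfrak a}\subset T$ be its annihilator.
With $A=\CC[\epsilon]/(\epsilon^2)$, the lemma identifies $T$ with
$\fg/\fh\oplus Z^1(K)$, where $Z^1$ denotes closed elements of degree one.
Moreover $Z^1(K)=H^1(K)=H^1(L)$. We get an exact sequence
\begin{equation}
\label{eq:tangent}
0\longrightarrow T_\fj=\fg/\fh\longrightarrow T\longrightarrow H^1(L)
\longrightarrow 0 .
\end{equation}
Its maps do not depend on $K$, since two connection forms of a first order
deformation differ by an exact form.

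\begin{proposition}
\label{proposition:automorphism}
An automorphism $\theta$ of a slice $K$ determines an automorphism $u$ of $R$,
characterized by
\begin{equation}
\label{eq:u}
\rho_{g,\alpha}\circ u^{-1}=\rho_{\theta g,\theta\alpha}
\qquad(g\in G^0(A),\ \alpha\in K^1\otimes\fm_A\text{ flat}).
\end{equation}
It preserves $\fj$. Its contragredient on $T$ induces $\theta$ on both
$\fg/\fh$ and $H^1(L)=Z^1(K)$.
\end{proposition}

\begin{proof}
Here $\theta$ acts on the group $G^0(A)$ through its Lie algebra. It preserves
flatness and the relation~\eqref{eq:ambiguity}. By Lemma~\ref{lemma:gauge} it
therefore permutes the deformations over $A$, naturally in $A$, and Yoneda's
lemma gives $u$. It permutes the $\rho_{g,0}$, so $u(\fj)=\fj$. The last
assertion is~\eqref{eq:u} for $A=\CC[\epsilon]/(\epsilon^2)$.
\end{proof}

\begin{remark}
\label{remark:naturality}
Let $(\phi,\psi)$ be a morphism. If $f$ develops $\sigma$, then
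$\psi\circ f\circ\tilde\phi$ develops $\psi\circ\sigma\circ\phi_*$. So pull-back
of deformations is given by $(g,\alpha)\mapsto(\psi g,\psi\phi^*\alpha)$. It
follows that $R_1\to R_2$ sends $\fj_1$ into $\fj_2$. By~\eqref{eq:u} it
commutes with the automorphisms $u$, provided that $\psi\phi^*$ sends $K_2$ into
$K_1$ and that $K_2\to K_1$ and $\fg_2\to\fg_1$ commute with $\theta$.

Likewise, if $\kk\subset\RR$, the complex conjugate of $f$ develops the
conjugate of $\sigma$. Hence the conjugate of $(K,\theta)$ determines the
conjugate of $u$.
\end{remark}

\section{Mixed Hodge structures from two automorphisms}
\label{section:MHS}

A \emph{complex Hodge structure} of weight $w$ is a finite-dimensional complex
vector space $V$ with two finite decreasing filtrations $F,\overline F$ such
that
\begin{equation}
\label{eq:opposed}
F^pV\oplus\overline F{}^{\,w+1-p}V\xrightarrow{\ \simeq\ }V
\quad\text{for all }p .
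\end{equation}
A \emph{complex mixed Hodge structure} has in addition a finite increasing
filtration $W$, and this condition is imposed on each $\Gr^W_wV$ instead. It is
\emph{defined over} $\kk\subset\RR$ if $V$ and $W$ are, and if $\overline F$ is
the conjugate of $F$. A mixed Hodge structure on a complete local algebra
$(R,\fm)$ is one on each $R/\fm^n$, such that the units, the products and the
projections are morphisms.

\begin{definition}
A \emph{$(u,v)$-space} is a finite-dimensional complex vector space with two
automorphisms $u,v$, which need not commute. We let $F^p$ (resp.\
$\overline F{}^{\,p}$) be the sum of the generalized eigenspaces of $u$ (resp.\
$v$) for the eigenvalues of modulus at least $2^p$. The space is \emph{pure of
weight $w$} if it has a complete flag stable under $u$ and $v$ such that, on
each successive quotient, $(u,v)=(2^p,2^q)$ for some integers with $p+q=w$.
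\end{definition}

Purity of a given weight passes to subquotients and extensions. Weights add
under tensor products and change sign under duality. The functors $F^p$ and
$\overline F{}^{\,p}$ are exact. Consequently \emph{a pure $(u,v)$-space of
weight $w$ is a complex Hodge structure of weight $w$}: the
condition~\eqref{eq:opposed} is clear in dimension one, and passes to extensions
by the five lemma.

\begin{proposition}
\label{proposition:criterion}
Let $\fr\subset\fj$ be an ideal of $R$, and let $u,v$ be automorphisms of $R$
preserving $\fj$ and $\fr$. Assume that the $(u,v)$-spaces
\[
T_\fj,\qquad T_\fr/T_\fj,\qquad \fr/\fm\fr
\]
are pure of weights $0$, $1$ and $-2$ respectively. Then the images of the
filtration~\eqref{eq:W} in the $R/\fm^n$, together with $F$ and $\overline F$,
form a complex mixed Hodge structure on $R$.

If $\kk\subset\RR$, if $\fr$ is defined over $\kk$ and if $v$ is the conjugate
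of $u$, this is a mixed Hodge structure over $\kk$ on $\Ohat_\rho$.
\end{proposition}

\begin{proof}
As $R/\fj$ is a power series ring, $R\to R/\fj$ has a section. If $\mathfrak n$
is the image of the maximal ideal under this section, then
$\fm=\mathfrak n\oplus\fj$ and $\fm^2=\mathfrak n^2\oplus\fm\fj$. Thus
$\fj\cap\fm^2=\fm\fj$. Put
\[
V_0:=\frac{\fm}{\fm^2+\fj},\qquad
V_1:=\frac{\fj}{\fm\fj+\fr}=\frac{\fm^2+\fj}{\fm^2+\fr},\qquad
V_2:=\frac{\fr}{\fm\fr}.
\]
The first two are dual to $T_\fj$ and $T_\fr/T_\fj$, so each $V_i$ is pure of
weight $-i$.

Fix $n$ and $w\geq0$, and let $M:=\Gr^W_{-w}(R/\fm^n)$. For each $s\geq 0$,
multiplication induces a surjection of $(u,v)$-spaces
\begin{equation}
\label{eq:surjection}
\bigoplus_{a+2b=w}V_0^{\otimes s}\otimes V_1^{\otimes a}\otimes V_2^{\otimes b}
\longrightarrow \fm^sM/\fm^{s+1}M .
\end{equation}
It is well defined because an extra factor from $\fm$ moves a product into
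$\fm^{s+1}M$, while replacing a factor from $\fm$ by one from $\fj$, or a factor
from $\fj$ by one from $\fr$, moves it into $W_{-w-1}$. The source
of~\eqref{eq:surjection} is pure of weight $-w$. Hence so is its target, and so
is $M$, since $\fm^nM=0$. By exactness, the filtrations $F,\overline F$ of $M$
are those induced from $R/\fm^n$. Therefore $R/\fm^n$ is a mixed Hodge
structure.

The units, products and projections respect $W$ and commute with $u$ and $v$, so
they are morphisms. Under the last hypotheses, $W$ is defined over $\kk$
by~\eqref{eq:W}, and conjugation exchanges $F$ and $\overline F$.
\end{proof}

By construction, a local morphism $R_1\to R_2$ that respects $\fj$ and $\fr$ and
commutes with $u$ and $v$ is a morphism of these mixed Hodge structures.

\section{Construction of the automorphisms: the compact case}
\label{section:compact}

Assume that we are in case (1). Adding the type of a form to the Hodge type of
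its coefficient gives a bigrading $L^n=\bigoplus_{p+q=n}L^{p,q}$ compatible with
the bracket. The fibre at $x$ is bigraded as $\fg=\bigoplus\fg^{p,-p}$. By
Griffiths transversality $d=D'+D''$, where $D'$ and $D''$ are anticommuting
derivations of square zero and of bidegrees $(1,0)$ and $(0,1)$. We use the
$D'D''$-lemma, a consequence of Deligne's Kähler identities for polarized
variations (\cite[\S~2]{Zucker}, \cite[\S~2]{SimpsonHiggs}):
\begin{equation}
\label{eq:ddbar}
\Ker D'\cap\Ker D''\cap(\Img D'+\Img D'')=\Img D'D'' .
\end{equation}

\begin{lemma}
The DG Lie subalgebras $K':=\Ker D'$ and $K'':=\Ker D''$ are slices.
\end{lemma}

\begin{proof}
By symmetry we consider $K'$. Suppose that $d\eta\in K'$, that is,
$D'D''\eta=0$. By~\eqref{eq:ddbar}, both $D'\eta$ and $D''\eta$ lie in
$\Img D'D''$. If $\eta$ has degree zero, they vanish for degree reasons. So in
degree zero the conditions $d\eta\in K'$, $\eta\in K'$ and $d\eta=0$ are
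equivalent, which gives $K'^0=\fh$ and (S0). If $\eta$ has degree one, write
$D'\eta=D'D''\lambda$. Then $\eta-d\lambda\in K'$, which gives (S1).
\end{proof}

Let $\theta'$ be multiplication by $2^p$ in bidegree $(p,q)$, on $K'$ and on
$\fg$. The differential of $K'$ is $D''$, which preserves $p$, so $\theta'$ is
an automorphism of the slice $K'$. In the same way, multiplication by $2^q$ is
an automorphism $\theta''$ of the slice $K''$. Let $u$ and $v$ be the
automorphisms of $R$ that they determine.

\begin{theorem}
\label{theorem:compact}
In case \textup{(1)}, the ideals $\fj$ and $\fr:=0$ and the automorphisms $u,v$
define a functorial mixed Hodge structure over $\kk$ on $\Ohat_\rho$.
\end{theorem}

\begin{proof}
We compute $u$ and $v$ with Proposition~\ref{proposition:automorphism}. The
space $T_\fj$ is a quotient of $\bigoplus\fg^{p,-p}$, so it is pure of weight
$0$. The space $T_\fr/T_\fj=H^1(L)$ is represented by
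\[
Z^1(K')=L^1\cap\Ker D'\cap\Ker D''=Z^1(K'').
\]
This is a bigraded subspace of $L^1$, on which $(u,v)=(2^p,2^q)$ in bidegree
$(p,q)$, so it is pure of weight $1$. If $\kk\subset\RR$, conjugation exchanges
$(K',\theta')$ and $(K'',\theta'')$, and therefore $u$ and $v$. Thus
Proposition~\ref{proposition:criterion} applies.

For a morphism $(\phi,\psi)$, the maps $L_2\to L_1$ and $\fg_2\to\fg_1$ preserve
the bigradings, and the first commutes with $D'$ and $D''$. Functoriality
follows from Remark~\ref{remark:naturality}.
\end{proof}

\section{Construction of the automorphisms: the non-compact case}
\label{section:non-compact}

Assume now that we are in case (2). Choose a pointed connected finite Galois
cover $Y\to X$, with group $\Phi$, on which $\rho$ is trivial. By the Riemann
existence theorem $Y$ is a smooth quasi-projective variety, and maps between
finite covers are algebraic. We have
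$L=(\mathscr{E}^\bullet(Y)\otimes\fg)^\Phi$.

By a \emph{compactification} we mean a smooth projective $\Ybar\supset Y$ whose
boundary $D=\bigcup D_i$ is a divisor with simple normal crossings. By
resolution of singularities, compactifications exist and any two are dominated
by a third. Moreover, given $\Ybar_2$, a morphism $Y_1\to Y_2$ extends to
$\Ybar_1\to\Ybar_2$ for a suitable $\Ybar_1$ (\cite[3.2.11]{DeligneII}).

A form on $Y$ is \emph{logarithmic on $\Ybar$} if it is a sum of smooth
$(0,q)$-forms on $\Ybar$ with values in the bundles $\Omega^p_{\Ybar}(\log D)$.
Locally, with $D=\{z_1\cdots z_m=0\}$, these forms make up the algebra generated
by the smooth forms and by $dz_1/z_1,\dots,dz_m/z_m$. They are stable under
$\partial$, $\dbar$ and pull-back. Their inclusion in $\mathscr{E}^\bullet(Y)$
is a quasi-isomorphism, by the logarithmic de Rham theorem
\cite[3.1.8]{DeligneII} and the Dolbeault resolution.

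Let $E\subset\mathscr{E}^\bullet(Y)$ be the algebra of forms that are
logarithmic on some compactification. This is a directed union, so the inclusion
is still a quasi-isomorphism. The algebra $E$ is functorial in $Y$, and in
particular stable under $\Phi$.

\begin{lemma}
\label{lemma:log}
If $\lambda\in E^0$ and $\partial\dbar\lambda=0$, then $\lambda$ is constant. If
$\eta\in E^1$ and $\partial\dbar\eta=0$, then $\partial(\eta-d\lambda)=0$ for
some $\lambda\in E^0$.
\end{lemma}

\begin{proof}
We work on a compactification on which the given form is logarithmic. The first
assertion is the maximum principle. For the second we treat the two types
separately. A logarithmic $(0,1)$-form $\eta$ is smooth on $\Ybar$, so
$\partial\eta=\partial\dbar\lambda$ by the ordinary $\partial\dbar$-lemma.

Let $\eta$ have type $(1,0)$. Then $\beta:=\partial\eta$ is a holomorphic
section of $\Omega^2_{\Ybar}(\log D)$, and we show that $\beta=0$. We may assume
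$n:=\dim Y\geq2$. The coefficient of $dz_i/z_i$ in $\eta$ restricts to a
well-defined smooth function $a_i$ on $D_i$. Away from the other components, the
Poincaré residue of $\beta$ along $D_i$ is $\pm\partial a_i$, and it is
holomorphic. So $a_i$ is pluriharmonic on the compact manifold $D_i$, hence
constant. The residues of $\beta$ therefore vanish, and $\beta$ is holomorphic
on $\Ybar$.

Let $s_i$ be the canonical section of $\mathcal{O}(D_i)$, choose Hermitian
metrics on these bundles, and put
\[
\eta_0:=\eta-\sum_i a_i\,\partial\log\|s_i\|^2 .
\]
Then $\partial\eta_0=\beta$. The coefficient of each $dz_i/z_i$ in $\eta_0$
vanishes on $\{z_i=0\}$, so $\eta_0$ is bounded with respect to a Kähler form
$\omega$ on $\Ybar$. For reasons of type, on $Y$ we have
\[
d(\eta_0\wedge\bar\beta\wedge\omega^{n-2})
=\beta\wedge\bar\beta\wedge\omega^{n-2}.
\]
Apply Stokes' formula with a cut-off function vanishing near $D$, equal to $1$
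outside the $\epsilon$-neighbourhood of $D$, and with differential
$O(\epsilon^{-1})$. That neighbourhood has volume $O(\epsilon^2)$, so in the
limit $\int\beta\wedge\bar\beta\wedge\omega^{n-2}=0$. The integrand is a
non-zero constant times $|\beta|^2\omega^n$, whence $\beta=0$.
\end{proof}

Let $E'\subset E$ be the kernel of $\partial$, and let
$E''\subset\mathscr{E}^\bullet(Y)$ be its complex conjugate. The lemma says that
$E'^0=\CC$ and that $E/E'$ has no cohomology in degrees $0$ and $1$. As
$\mathscr{E}^\bullet(Y)/E$ is acyclic, the same holds for
$\mathscr{E}^\bullet(Y)/E'$. Tensoring with $\fg$ and taking $\Phi$-invariants
are exact operations, so
\[
K':=(E'\otimes\fg)^\Phi\qquad\text{and}\qquad K'':=(E''\otimes\fg)^\Phi
\]
are slices. Their differentials are $\dbar$ and $\partial$. They therefore have
automorphisms $\theta'$ and $\theta''$ that multiply $(p,q)$-forms by $2^p$ and
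$2^q$ respectively, and act trivially on $\fg$. Let $u$ and $v$ be the resulting
automorphisms of $R$.

We turn to the second ideal.

\begin{definition}
A \emph{punctured disc} in $Y$ is a holomorphic map $c:\Delta^*\to Y$ that is
meromorphic at $0$, so that it extends to $\Delta\to\Ybar$ for every
compactification. The image of a circle around $0$ defines an element
$\gamma_c\in\pi_1(Y)\subset\Gamma$, up to conjugacy. We let $\fr\subset R$ be
the ideal of the subscheme of $\Hom(\Gamma,G)$ on which all the $\gamma_c$ are
sent to $1$.
\end{definition}

This ideal is defined over $\kk$. It lies in $\fj$, since $\rho$ is trivial on
$\pi_1(Y)$. For $\alpha\in E^1$ we can write
\[
c^*\alpha=a\,\frac{dz}{z}+b\,d\bar z
\]
with $a,b$ smooth on $\Delta$, and we put $\res_c\alpha:=a(0)$. We use the same
notation for forms with values in $\fg\otimes\fm_A$.

\begin{lemma}
\label{lemma:residue}
Let $\alpha\in K'^1\otimes\fm_A$ be flat and let $\sigma=\rho_{g,\alpha}$. Then
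$\sigma(\gamma_c)=1$ if and only if $\res_c\alpha=0$.
\end{lemma}

\begin{proof}
Write $z=se^{it}$, and let $f(s,t)$ be the developing map along a lift of $c$ to
the universal covers. Then
\[
f^{-1}\frac{\partial f}{\partial t}=i(a-\bar zb),\qquad
f^{-1}\frac{\partial f}{\partial s}=\frac as+e^{-it}b .
\]
For a suitable representative of $\gamma_c$ we also have
$f(s,2\pi)=\sigma(\gamma_c)f(s,0)$, because $\rho(\gamma_c)=1$. As $s\to0$, the
right side of the first equation tends to $ia(0)$ uniformly in $t$. Hence
\begin{equation}
\label{eq:limit}
\lim_{s\to0}\ f(s,0)^{-1}\,\sigma(\gamma_c)\,f(s,0)=\exp(2\pi i\res_c\alpha).
\end{equation}
If $\sigma(\gamma_c)=1$, then $\res_c\alpha=0$, since $\exp$ is injective on
$\fg\otimes\fm_A$. If $\res_c\alpha=0$, the right side of the second equation is
bounded near $s=0$. Then $f(s,0)$ has a limit in $G^0(A)$, and~\eqref{eq:limit}
gives $\sigma(\gamma_c)=1$.
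\end{proof}

\begin{lemma}
\label{lemma:r}
The automorphisms $u$ and $v$ preserve $\fr$, and both act on $\fr/\fm\fr$ as
multiplication by $1/2$.
\end{lemma}

\begin{proof}
Let $c$ be a punctured disc and $\ell$ a linear form on $\fg$. The quantity
$\ell\big(g(\res_c\alpha)g^{-1}\big)\in\fm_A$ is natural in $A$ and invariant
under~\eqref{eq:ambiguity}. By Lemma~\ref{lemma:gauge} for $K'$ and Yoneda's
lemma, it is the value of $\rho_{g,\alpha}:R\to A$ at an element
$r_{c,\ell}\in\fm$. By Lemma~\ref{lemma:residue}, a deformation kills all the
$r_{c,\ell}$ exactly when it kills $\fr$. So these elements generate $\fr$. Now
$\theta'$ fixes $g$ and doubles $\res_c\alpha$, so~\eqref{eq:u} gives
$u^{-1}(r_{c,\ell})=2r_{c,\ell}$. This proves the assertion for $u$. For $v$,
use $K''$ and exchange $z$ and $\bar z$, here and in Lemma~\ref{lemma:residue}.
\end{proof}

\begin{theorem}
\label{theorem:non-compact}
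In case \textup{(2)}, the ideals $\fj,\fr$ and the automorphisms $u,v$ define a
mixed Hodge structure over $\kk$ on $\Ohat_\rho$. It is independent of $Y$ and
functorial.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition~\ref{proposition:criterion}. Both $u$ and
$v$ act trivially on $T_\fj=\fg/\fh$, and $\fr/\fm\fr$ is pure of weight $-2$ by
Lemma~\ref{lemma:r}.

By Lemma~\ref{lemma:residue}, $T_\fr/T_\fj\subset H^1(L)$ is represented by the
elements of $Z^1(K')$ whose residues all vanish. An element of $Z^1(K')$ is
killed by $\partial$ and $\dbar$. So on some $\Ybar$ its $(0,1)$-part is
antiholomorphic, and its $(1,0)$-part is holomorphic with logarithmic poles.
Using discs transverse to the $D_i$, we see that its residues vanish exactly
when there are no poles. Let $H$ be the space of $1$-forms on $Y$ that extend
holomorphically to a compactification; such forms are closed. Then
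\begin{equation}
\label{eq:weight-one}
T_\fr/T_\fj=(H\otimes\fg)^\Phi\oplus(\overline H\otimes\fg)^\Phi .
\end{equation}
The right side lies in both $Z^1(K')$ and $Z^1(K'')$. By
Proposition~\ref{proposition:automorphism}, $(u,v)$ is $(2,1)$ on the first
summand and $(1,2)$ on the second, so this space is pure of weight $1$. If
$\kk\subset\RR$, conjugation exchanges $(K',\theta')$ and $(K'',\theta'')$, and
therefore $u$ and $v$. We obtain a mixed Hodge structure over $\kk$.

Let $(\phi,\psi)$ be a morphism. Given $Y_2$, choose $Y_1$ large enough for
$\phi$ to lift to a pointed map $Y_1\to Y_2$. This map is algebraic. It sends
punctured discs to punctured discs, so $R_1\to R_2$ sends $\fr_1$ into $\fr_2$.
Pull-back along it preserves $E'$, $E''$ and the types of forms. By
Remark~\ref{remark:naturality}, $R_1\to R_2$ is therefore a morphism of mixed
Hodge structures.

Finally, take $\phi$ and $\psi$ to be identities. A bijective morphism of mixed
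Hodge structures is an isomorphism (\cite[1.2.10]{DeligneII}), so enlarging $Y$
does not change the structure. Any two choices of $Y$ are dominated by a third,
which proves independence.
\end{proof}

\section{Description of the mixed Hodge structure}
\label{section:description}

\begin{proof}[End of the proof of the main theorem]
Existence over $\kk$ and functoriality are Theorems~\ref{theorem:compact}
and~\ref{theorem:non-compact}. By~\eqref{eq:W}, $W_0$ is the whole ring and
$W_{-1}=\fj$. So the weights are non-positive, and
$\Gr^W_0\Ohat_\rho=\Ohat_\rho/\fj$ is the completed local ring of the orbit.
\end{proof}

We also recover the exact sequence of mixed Hodge structures that describes the
tangent space in \cite[\S~12]{Lefevre}.

\begin{proposition}
In the sequence
\[
0\longrightarrow\fg/\fh\longrightarrow T\longrightarrow H^1(X,\Ad\rho)
\longrightarrow0 ,
\]
the mixed Hodge structure of $T$ induces the usual structures at both ends. On
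$\fg/\fh$ this is the quotient of the Hodge structure of $\fg$, which has type
$(0,0)$ in case \textup{(2)}. On $H^1(X,\Ad\rho)$ it is the structure of Deligne
and Zucker in case \textup{(1)}, and Deligne's structure on
$(H^1(Y)\otimes\fg)^\Phi$ in case \textup{(2)}.
\end{proposition}

\begin{proof}
Reducing~\eqref{eq:W} modulo $\fm^2$ and dualizing gives $W_{-1}T=0$,
$W_0T=T_\fj$, $W_1T=T_\fr$ and $W_2T=T$. By
Proposition~\ref{proposition:automorphism} and the exactness of $F^p$, the
filtration $F$ at both ends is given by the eigenvalues of $\theta'$, and
$\overline F$ by those of $\theta''$. This settles $\fg/\fh$. In case (1) we get
the decomposition of $H^1(L)$ by closed forms of type $(p,q)$, which is its
Hodge decomposition. In case (2), $W_1H^1(L)$ comes from $H^1(\Ybar)$
by~\eqref{eq:weight-one}, while $F^0$ is everything, $F^2=0$, and $F^1$ consists
of the classes of holomorphic logarithmic forms. These are the filtrations of
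\cite[\S~3.2]{DeligneII}.
\end{proof}

The main theorem makes no assertion of uniqueness, and we have not compared our
structure with those of \cite{EyssidieuxSimpson,Lefevre,BBT} beyond this
proposition.

\end{document}
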